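\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{exas}[equation]{Examples}
\numberwithin{equation}{section}

\def\AAA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\p{\mathfrak{p}}
\def\so{\mathfrak{so}}
\def\conf{\mathfrak{conf}}
\def\Ac{\mathcal{A}}
\def\Dc{\mathcal{D}}
\def\Hc{\mathcal{H}}
\def\Kc{\mathcal{K}}
\def\Oc{\mathcal{O}}
\def\kap{\varkappa}
\def\lra{\longrightarrow}
\def\Lie{{\mathrm{Lie}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\title{The homotopy type of the derived conformal algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

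\begin{document}
\maketitle

\begin{abstract}
Kapranov attached a dg-Lie algebra $R\conf(M)$ to a complex conformal manifold and
found its cohomology spaces when $M$ is the flat space. We determine the dg-Lie algebra
itself, allowing curvature, under a topological condition on null-geodesics which is
necessary for Stein $M$. For the flat space of any dimension $n\geq 3$ we show that it is
the unique non-formal dg-Lie algebra with its cohomology, and we compute its Lie algebra
cohomology in all degrees.
\end{abstract}

\section*{Introduction}

Conformal vector fields on the flat space of dimension $n\geq 3$ form, by Liouville's
theorem, the Lie algebra $\so(n+2)$. Kapranov \cite{Ka} realized this algebra as $H^0$ of
an infinite-dimensional dg-Lie algebra $R\conf(\AAA^n)$, defined by contact vector fields on the
space of null-geodesics. His main theorem describes the cohomology spaces of
$R\conf(\AAA^n)$ as representations of $SO(n)$. Apart from $H^0$ there is only one,
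$W=H^1$.

\vskip .2cm

That description does not say how symmetries and deformations are tied together by the
brackets, and it is limited to the flat metric. In this paper we address both points,
for all $n\geq 3$.

\begin{itemize}
\item For a curved $M$ with contractible null-geodesics, $R\conf(M)$ is quasi-isomorphic,
as a dg-Lie algebra, to the derived sections of an explicit two-term sheaf on $M$.
For Stein $M$, the comparison map is a quasi-isomorphism only under this condition
(Theorem \ref{thm:curved}).

\item There are exactly two homotopy types of dg-Lie algebras with cohomology
$\so(n+2)\ltimes W[-1]$. One is formal and the other is $R\conf(\AAA^n)$. The latter has no
cohomology with adjoint coefficients, so it is rigid (Theorem \ref{thm:type}).

\item The Lie algebra cohomology of $R\conf(\AAA^n)$ with trivial coefficients is
finite-dimensional and is given by a formula of Gelfand--Fuks type. For even $n$ the
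formula contains extra classes, whose number is an explicit integral over the orthogonal
group (Theorem \ref{thm:GF}).
\end{itemize}

The first result comes from writing the passage from $\PP(T^*M)$ to the space of
null-geodesics as a homological Hamiltonian reduction, in the manner of \cite{KS}.
The other two come from the representation theory of $\so(n+2)$. The main point in even
dimensions is that $W$ agrees with a self-dual module in the relevant range of weights.
This confines the extra classes to the middle degree.

\vskip .2cm

Let us mention the earlier work. At the level of vector spaces, the relation between
deformations of the contact structure and of the metric is the Penrose transform of
\cite{LB,BM}. The two-term dg-Lie algebra appears, in its smooth version, in
\cite[\S 12.6]{CG} and \cite[\S 4]{HRSW}, where it serves as a counterpart of Kapranov's.
Theorem \ref{thm:curved} supplies the comparison of the Lie structures and its range of
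validity. The structure of $W$ as an $\so(n+2)$-module is known, see \cite{STV,JKK},
and \cite{JKK} outlines the nonlinear terms order by order. Truncated algebras of
characteristic classes are familiar from conformal foliations \cite{Mo}. The extra
classes are related to Weyl anomalies and global conformal invariants. The general shape
of these is known \cite{Bo,Al}, and they have been counted for $n\leq 8$ \cite{BPB,CL}.
To our knowledge, the uniqueness theorem and the computation in all degrees and dimensions
are new.

\section{Null-geodesics and Kapranov's theorem}

\paragraph{The ambitwistor space.}
We work over $\CC$ and assume $n\geq 3$. A conformal structure on an $n$-dimensional
complex manifold $M$ will be given by its inverse metric, a nowhere degenerate section
$q$ of $S^2T_M\otimes N$, where $N$ is a line bundle. Put
\[
\pi: Y=\PP(T^*M)\lra M,\qquad Z=\{q=0\}\subset Y.
\]
The hypersurface $Z$ is foliated by the lifts of null-geodesics. As in \cite{LB,Ka}, we call $M$
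{\em civilized} if the leaves are the fibers of a holomorphic submersion $\rho: Z\to L$
onto a Hausdorff manifold, and $\rho$ embeds each fiber of $Z\to M$.

In this case the $\Oc(1)$-valued contact form of $Y$, restricted to $Z$, is the pullback of a contact
form on $L$. The latter takes values in a line bundle $\kap$ with $\rho^*\kap=\Oc_Z(1)$.
Sections of $\kap$ are the Hamiltonians of contact vector fields, so they form a sheaf of Lie
algebras. Kapranov's definition is
\[
R\conf(M)=R\Gamma(L,\kap).
\]
The same formula, with regular sections and the Zariski topology, defines $R\conf(\AAA^n)$.
Write $V=\CC^n$, identified with its dual by the metric, and let $\Sigma^\lambda$ denote
the Schur functors.

\begin{thm}[\cite{Ka}]\label{thm:Ka}
The only nonzero cohomology spaces of $R\conf(\AAA^n)$ are, as $SO(n)$-modules,
$H^0=\so(n+2)$ and $H^1=\bigoplus_{d\geq 2}\Sigma^{d,2}V/S^dV$.
\end{thm}

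\paragraph{Conventions.}
For a bounded sheaf of dg-Lie algebras we form $R\Gamma$ by the Thom--Sullivan construction
\cite{HS} applied to the Godement resolution. It respects pullbacks and quasi-isomorphisms.
Morphisms of dg-Lie algebras are understood in the homotopy category.
Lie algebra cohomology is denoted by $H^\bullet_\Lie$. A subalgebra is written after a comma,
and coefficients, if not trivial, after a semicolon.

\section{The derived conformal algebra of a curved space}

\paragraph{A two-term model.}
Let $\Dc^0$ be the Atiyah algebra of $N$, that is, the sheaf of first order differential
operators $N\to N$. It acts on $\Dc^1=S^2T_M\otimes N$ by Lie derivatives. We make
$\Dc=\Dc^0\ltimes\Dc^1[-1]$ into a sheaf of dg-Lie algebras with differential $d=[q,-]$.
After a trivialization of $N$ it reads
\[
T_M\ltimes\Oc_M\lra S^2T_M,\qquad (v,f)\mapsto -\Lie_v\, q-fq.
\]

\paragraph{Statement of the result.}

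\begin{thm}\label{thm:curved}
For a civilized $M$ there is a natural morphism of dg-Lie algebras
\[
\Phi: R\conf(M)\lra R\Gamma(M,\Dc),
\]
bijective on $H^0$ and injective on $H^1$. Moreover:

(a) If all null-geodesics are contractible, then $\Phi$ is a quasi-isomorphism.

(b) If $M$ is Stein, then $\Phi$ is a quasi-isomorphism if and only if all null-geodesics
are simply connected. In that case $R\conf(M)\simeq\Gamma(M,\Dc)$. Thus $H^0$ and $H^1$ are the
kernel and cokernel of the conformal Killing operator, and $H^i=0$ for $i\geq 2$.

(c) $R\conf(\AAA^n)$ is quasi-isomorphic to the dg-Lie algebra $D$ of polynomial sections of $\Dc$.
\end{thm}

\begin{exas}
A convex domain in $\CC^n$ satisfies the condition in (b). The complement of a hyperplane in
$\CC^n$ is Stein and civilized, but its generic null-geodesic is $\CC^*$.
So it has infinitesimal conformal deformations which do not come from $H^1R\conf$.
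\end{exas}

\section{The homotopy type for the flat space}

\paragraph{Statement of the results.}
Let $\g=\so(n+2)\subset D^0$ be the kernel of $d$, let $W=D^1/dD^0$, and let
$\h=\g\ltimes W[-1]$ be the cohomology Lie algebra of $D$.
By {\em weight} we mean the eigenvalue of the element of $\g$ lifting the Euler field.
An element of $D^1$ with coefficients homogeneous of degree $d$ has weight $d$. We have
\[
\g=\g_{-1}\oplus\g_0\oplus\g_1,\qquad \g_0=\so(n)\oplus\CC,\qquad W=\bigoplus_{d\geq 2}W_d,
\]
where $\g_{-1}$ consists of the translations. The group $O(n)$ acts on everything. The exact
sequence $0\to\g\to D^0\to D^1\to W\to 0$ and Pieri's rule give
$W_d\oplus S^dV\simeq\Sigma^{d,2}V$ as $O(n)$-modules, which recovers Theorem \ref{thm:Ka}.
The lowest component of $W$ is the space $W_2$ of Weyl tensors if $n\geq 4$, and the space $W_3$
of Cotton tensors if $n=3$.

Choose $O(n)$-invariant graded splittings $D^0=\g\oplus D'$ and $D^1=W\oplus dD'$, with
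projection $\pr:D\to\h$. Let $s:D^1\to D'$ be zero on $W$ and inverse to $d$ on $dD'$.
For $w\in W$ define $T_w:D^0\to D^0$ by $T_wx=-s[w,x]$.

\begin{thm}\label{thm:type}
(a) The dg-Lie algebras whose cohomology Lie algebra is isomorphic to $\h$ form exactly two
quasi-isomorphism classes: that of $\h$ and that of $R\conf(\AAA^n)$.

(b) $R\conf(\AAA^n)$ has a minimal $L_\infty$-model on $\h$ whose only nonzero operations are,
up to the signs fixed by one's conventions,
\begin{equation}\label{eq:model}
\begin{aligned}
\ell_{k+2}(w,\dots,w,x,y)&=k!\sum_{i+j=k}\pr\,[T_w^ix,T_w^jy],\\
\ell_{k+2}(w,\dots,w,x)&=(k+1)!\,\pr\,[w,T_w^kx],
\end{aligned}
\end{equation}
for $x,y\in\g$, $w\in W$, $k\geq 0$. For any $w\neq0$ in the lowest component of $W$, the form
$\ell_3(w,-,-)$ is nonzero on $\Lambda^2\g_{-1}$.

(c) $H^\bullet_\Lie(D;D)=0$.
\end{thm}

We turn to trivial coefficients. Let $B=S(\g_0^*)^{\g_0}$, with $\g_0^*$ placed in degree $2$,
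and let $m=\lfloor n/2\rfloor$. An element of $\g_0$ acts on $\CC^{n+2}$ with eigenvalues
$\pm c,\pm\nu_1,\dots,\pm\nu_m$, together with $0$ if $n$ is odd. Here $c$ is the coordinate on the
center. Put $p_i=c^{2i}+\sum_j\nu_j^{2i}$ and, for even $n$, $e=\nu_1\cdots\nu_m$. Then
\[
B=\CC[c,p_1,\dots,p_m]\quad(n\text{ odd}),\qquad
B=\CC[c,p_1,\dots,p_{m-1},e]\quad(n\text{ even}).
\]
Let $\overline B$ be the quotient of $B$ by the relations
\begin{equation}\label{eq:trunc}
c^jp_{i_1}\cdots p_{i_r}=0\quad\text{for}\quad j+4(i_1+\dots+i_r)>n,
\end{equation}
to which we add, for even $n$, the relations $ce=p_ie=0$ and $e^2=(-1)^mc^n$.
For even $n$ define $a_n$ to be the coefficient of $t^n$ in
\begin{equation}\label{eq:an}
\int_{O(n,\RR)}\det(1-tg\,|\,V)^2\,\prod_{d\geq 2}
\frac{\det(1-t^dg\,|\,S^dV)}{\det(1-t^dg\,|\,\Sigma^{d,2}V)}\;dg,
\end{equation}
the Haar measure having total mass $1$.

\begin{thm}\label{thm:GF}
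(a) As a graded module over $B$, acting by the Chern--Weil homomorphism,
\[
H^\bullet_\Lie(D,\g_0)\simeq
\begin{cases}
\overline B,& n\text{ odd},\\
\overline B\oplus\CC^{\,a_n-1}[-n],& n\text{ even}.
\end{cases}
\]

(b) As a graded vector space, $H^\bullet_\Lie(R\conf(\AAA^n))$ is the cohomology of the Koszul complex
\[
H^\bullet_\Lie(D,\g_0)\otimes\Lambda(h_0,\dots,h_m),
\]
whose differential sends $h_0,\dots,h_m$ to the above generators $c,p_1,\dots$ of $B$.
\end{thm}

\begin{cor}\label{cor}
(a) $H^\bullet_\Lie(R\conf(\AAA^n))$ is finite-dimensional and vanishes in degrees $0<i<n$.

(b) $H^{n+1}_\Lie(D,\so(n))=0$ for odd $n$. For even $n$ its dimension is $a_n$ plus the number of
partitions of $n/4$ (understood as $0$ if $4\nmid n$).
\end{cor}

Thus there are no nontrivial central extensions by $\CC$. For $n\geq4$, the generator of
$H^3_\Lie(\so(n+2))$ does not extend to the derived algebra.

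\paragraph{Anomaly interpretation.}
This paragraph is not used in the proofs. In the descent formalism, see \cite{Bo}, Weyl anomalies
correspond to classes of total degree $n+1$ as in Corollary \ref{cor}(b). We do not rederive that
correspondence. Under it the partitions account for the Pontryagin densities, and $a_n$
counts the anomalies independent of orientation, the Euler density included.

Expand the product in \eqref{eq:an}, which is the character of $\bigoplus_k S^kW$. As we will see,
$k=0$ contributes $1$ to $a_n$ and $k=1$ contributes $0$. For $n=4$ there remains the square of the
Weyl tensor, so $a_4=2$. For $n=6$ we have, writing $[\lambda]$ for traceless tensors of type $\lambda$,
\[
W_2=[2,2],\qquad W_3=[3,2]\oplus[2,1],\qquad W_4=[4,2]\oplus[3,1]\oplus[2,2]\oplus[2].
\]
The parts of $S^2W$ of weights $6,5,4$ contribute $3-4+2=1$, and $S^3W_2$ has two invariants.
So $a_6=4$. Both values agree with the known numbers of anomalies \cite{BPB,CL}.

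\section{Proof of Theorem \ref{thm:curved}}

\paragraph{Homological reduction.}
Consider the graded manifold $\widetilde M=(M,\Oc_M\oplus N[-1])$. It has local coordinates $z_i$
and $\psi$, where $\psi$ is a generator of $N$, of degree $1$. Let $\zeta_i$ and $\phi$ be the
conjugate coordinates on $T^*\widetilde M$, of degrees $0$ and $-1$, with
$\{\zeta_i,z_j\}=\delta_{ij}$ and $\{\phi,\psi\}=1$.

Assign to $z_i,\psi,\zeta_i,\phi$ the {\em homogeneities} $0,-1,1,2$. Homogeneity is the degree along the
cotangent fibers minus the cohomological degree, so it is independent of the coordinates.
The Poisson bracket lowers it by $1$. Hence the functions of homogeneity $1$, defined over conic open
subsets of $T^*M\setminus 0$, form a sheaf $\Kc$ of graded Lie algebras on $Y$. Locally over $M$,
\[
\Kc^{-1}=\phi\,\Oc(-1),\qquad \Kc^0=\Oc(1)\oplus\psi\phi\,\Oc,\qquad \Kc^1=\psi\,\Oc(2).
\]
The inverse metric gives a global section $\psi q(z,\zeta)$ of $\Kc^1=\Oc(2)\otimes\pi^*N$.
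As $\Kc^2=0$, the operator $d=\{\psi q,-\}$ makes $\Kc$ a sheaf of dg-Lie algebras. Explicitly,
\[
d\phi=q,\qquad d\psi=0,\qquad df=\psi\{q,f\}\quad\text{for } f=f(z,\zeta).
\]

\begin{lem}\label{lem:K}
(a) $\pi_*\Kc=\Dc$, and the terms of $\Kc$ have no higher direct images under $\pi$.

(b) The only cohomology sheaf of $\Kc$ is in degree $0$. As a sheaf of Lie algebras it is
the sheaf-theoretic inverse image $\rho^{-1}\kap$, supported on $Z$.
\end{lem}

\begin{proof}
(a) On $\PP^{n-1}$ the sheaf $\Oc(-1)$ has no cohomology, and $\Oc,\Oc(1),\Oc(2)$ have only $H^0$.
So $\pi_*\Kc^{-1}=0$ and $\pi_*\Kc^1=\Dc^1$. The sheaf $\pi_*\Kc^0$ consists of the fiberwise linear
functions of degree $0$ on $T^*\widetilde M$. These are the degree $0$ vector fields on $\widetilde M$,
which form $\Dc^0$. The Poisson bracket with such a function is the Lie derivative.

(b) Setting $\phi=q=0$ gives a map from $\Kc$ to the complex
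\begin{equation}\label{eq:dR}
\{q,-\}:\ \Oc_Z(1)\lra\Oc_Z(2)\otimes\pi^*N.
\end{equation}
It is a quasi-isomorphism. Indeed, for the filtration by powers of $\psi$, the two graded
pieces of $\Kc$ are the Koszul resolutions of the two terms of \eqref{eq:dR}.

The cone over $Z$ in $T^*M\setminus0$ maps to the symplectization of $L$, and the tangent lines to the
fibers are spanned by the Hamiltonian field of $q$. So \eqref{eq:dR} is the relative de Rham complex
$\rho^*\kap\to\Omega^1_{Z/L}\otimes\rho^*\kap$, which resolves $\rho^{-1}\kap$.

Finally, $f+u\psi\phi\in\Kc^0$ is a cocycle when $\{q,f\}=uq$. The contact field of $f$ is then
tangent to $Z$, and it projects to the local contact field on $L$ with Hamiltonian $f|_Z$.
The bracket of two such cocycles is $\{f,f'\}$ modulo $\phi$, so the Lie structures agree.
\end{proof}

We obtain quasi-isomorphisms of sheaves of dg-Lie algebras
$\Kc\leftarrow\tau_{\leq0}\Kc\to\rho^{-1}\kap$, and so
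\[
R\Gamma(M,\Dc)\simeq R\Gamma(Y,\Kc)\simeq R\Gamma(Z,\rho^{-1}\kap)
\]
as dg-Lie algebras. Define $\Phi$ to be the pullback $R\Gamma(L,\kap)\to R\Gamma(Z,\rho^{-1}\kap)$.

\paragraph{Topology of the null-geodesics.}
We use Buchdahl's theorem \cite{Bu}. It says that for a surjective holomorphic submersion
$\rho:Z\to L$ with connected fibers having no complex cohomology in degrees $1,\dots,r$, and for a
vector bundle $\kap$ on $L$, the map $H^i(L,\kap)\to H^i(Z,\rho^{-1}\kap)$ is bijective for $i\leq r$
and injective for $i=r+1$. This gives the first assertion of the theorem (take $r=0$) and part (a).

Let $M$ be Stein and let $\gamma=\rho^{-1}(l)$. The map $\pi|_\gamma$ is a proper injective immersion.
So $\gamma$ is a closed curve in $M$, hence an open Riemann surface. If it is simply connected, it
is contractible. This proves the ``if'' part of (b), and Cartan's Theorem B gives
$R\Gamma(M,\Dc)\simeq\Gamma(M,\Dc)$.

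If $\gamma$ is not simply connected, it carries a non-exact holomorphic $1$-form $\beta$ with values in
the line $\kap_l$. Restriction to $\gamma$ is a surjection of coherent sheaves
$\Dc^1\to\pi_*(\Omega^1_\gamma\otimes\kap_l)$, so $\beta$ extends to some $h\in\Gamma(M,\Dc^1)$.
Suppose that the class of $h$ comes from $H^1(L,\kap)$. Then it vanishes on $\rho^{-1}(U)$ for a Stein
neighborhood $U$ of $l$. On that set $h$ is therefore the image of a section under \eqref{eq:dR}, and
$\beta$ is exact. This contradiction proves (b).

\paragraph{The algebraic case.}
Here $Y=\AAA^n\times\PP^{n-1}$. Lemma \ref{lem:K}(a) and the quasi-isomorphism with \eqref{eq:dR}
hold in the Zariski topology. The projection $\varpi:Y\to\PP^{n-1}$ is affine, and it takes
\eqref{eq:dR} to the complex
\[
2\sum\zeta_i\,\partial/\partial z_i:\ \CC[z]\otimes\Oc_Q(1)\lra\CC[z]\otimes\Oc_Q(2)
\]
on the quadric $Q\subset\PP^{n-1}$. On the chart $\zeta_1=1$, in the coordinates $z_1$ and
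$z_i-\zeta_iz_1$ ($i>1$), this operator is $2\,\partial/\partial z_1$, and similarly on the other charts.
So it is surjective, and its kernel is the direct image of $\kap$ under the affine map $L\to Q$.
Truncating $\varpi_*\Kc$ as before, we get (c). \qed

\section{Proof of Theorem \ref{thm:type}}

\paragraph{The BGG resolution.}
Let $\p=\g_0\oplus\g_1$. For a finite-dimensional $\g_0$-module $E$ of a single weight, on which $\g_1$
acts by zero, let $I(E)=\CC[z]\otimes E$ be the sum of the weight spaces of the coinduced module
$\Hom_{U\p}(U\g,E)$. Translations act by derivatives, so
\begin{equation}\label{eq:socle}
\text{every nonzero submodule of $I(E)$ meets $E$.}
\end{equation}
For modules graded by weight, $\Ext$ is computed by the weight-preserving cochains, since the Euler
element acts on cochains null-homotopically. So Shapiro's lemma gives
$\Ext^\bullet_\g(X,I(E))=\Ext^\bullet_\p(X,E)$ for a graded $X$. As $\p$ has non-negative weights,
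\begin{equation}\label{eq:weights}
\Ext^\bullet_\g(X,I(E))=0\quad\text{if all weights of $X$ exceed that of $E$.}
\end{equation}

The dual of the generalized BGG resolution \cite{Le} is an exact sequence of $\g$-modules
\[
0\to\g\to I_0\to I_1\to\dots\to I_n\to0,\qquad I_j=I(E_j),\quad E_j=H^j_\Lie(\g_{-1};\g),
\]
all with the same central character. It is the deformation complex of \cite{GG}. The module $I_0$ consists
of vector fields, $I_1$ of fields of traceless symmetric endomorphisms, and $I_0\to I_1$ is the
conformal Killing operator. Thus $[I_0\to I_1]$ is the quotient of $D$ by the acyclic subcomplex
$\CC[z]\to\CC[z]q$, and
\[
W=\operatorname{Coker}(I_0\to I_1)=\operatorname{Ker}(I_2\to I_3).
\]
By Kostant's theorem \cite{Ko}, the weights of $E_0,E_1,E_2,\dots$ are
\[
-1,0,3,4\quad(n=3),\qquad -1,0,2,4,5\quad(n=4),\qquad -1,0,2,3,\dots\quad(n\geq5).
\]
In particular $E_2$ is the lowest component of $W$. It is irreducible over $\so(n)$ for $n\neq4$.
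For $\so(4)=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ we have
\[
E_2=E^+\oplus E^-=(S^4\boxtimes S^0)\oplus(S^0\boxtimes S^4),\qquad E_3=S^2\boxtimes S^2.
\]

\begin{lem}\label{lem:ext}
(a) $\Ext^\bullet_\g(S^kW,I_0)=\Ext^\bullet_\g(S^kW,I_1)=0$ for $k\geq0$.

(b) $\Ext^2_\g(S^kW,\g)=\Ext^1_\g(S^kW,W)=0$ for $k\geq2$.

(c) $\Ext^2_\g(W,\g)$ is one-dimensional, spanned by the class $\epsilon$ of
$0\to\g\to I_0\to I_1\to W\to0$.
\end{lem}

\begin{proof}
(a) For $k\geq1$ apply \eqref{eq:weights}. For $k=0$ note that the Casimir element acts on $I_j$ by a
nonzero scalar. As a consequence, multiplication by $\epsilon$ gives
$\Hom_\g(S^kW,W)\simeq\Ext^2_\g(S^kW,\g)$.

(b) By \eqref{eq:weights}, $\Ext^\bullet_\g(S^kW,I_2)=0$. Hence $\Hom_\g(S^kW,W)=0$, and
\[
\Ext^1_\g(S^kW,W)=\Hom_\g(S^kW,I_2/W)\subset\Hom_\g(S^kW,I_3).
\]
The last space vanishes by \eqref{eq:weights} unless $n=4$, $k=2$. In that case it lies in
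$\Hom_{\so(4)}(S^2E_2,E_3)$, which is zero by the above description of $E_2$ and $E_3$.

(c) We must show that every endomorphism of $W$ is scalar. By \eqref{eq:socle}, it is determined by
its restriction to $E_2$. This settles the case $n\neq4$.

For $n=4$, a non-scalar endomorphism would give a decomposition $W=W^+\oplus W^-$ with lowest components
$E^\pm$, the summands being exchanged by a reflection. By \eqref{eq:socle}, $W^\pm\subset I(E^\pm)$.
So $I(E^+)/W^+\oplus I(E^-)/W^-$ embeds in $I_3$. Since $E_3$ is irreducible, \eqref{eq:socle} forces one
summand to vanish. The other has the same graded dimension and vanishes too. Then $I_3\to I_4$ is
injective, which is impossible in weight $4$.
\end{proof}

\paragraph{Adjoint cohomology.}
In the cochain complex $\Hom(S(D[1]),D)$, let $F^k$ consist of the cochains vanishing on all products with
fewer than $k$ factors outside $\g$. This is a complete filtration by subcomplexes. The quotient
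$F^k/F^{k+1}$ is the cochain complex of $\g$ with coefficients in $\Hom(S^k((D/\g)[1]),D)$.
The maps $(D/\g)[1]\to W$ and $D\to[I_0\to I_1]$ are quasi-isomorphisms of bounded complexes of
$\g$-modules. So every $F^k/F^{k+1}$ is acyclic by Lemma \ref{lem:ext}(a). This proves part (c)
of the theorem.

On the other hand, $H^\bullet_\Lie(\h;\h)\neq0$: the derivation equal to $0$ on $\g$ and to $1$ on $W$ is not
inner, since $\g$ has no center. Adjoint cohomology is invariant under quasi-isomorphisms. Hence
$D$ is not formal.

\paragraph{Minimal models.}
Two dg-Lie algebras are quasi-isomorphic if and only if their minimal $L_\infty$-models are isomorphic,
see \cite[Ch.~10, 11]{LV}. So consider minimal structures $(\ell_2,\ell_3,\dots)$ on $\h$ with the
given $\ell_2$. Let $\Hc_j$ be the part of $H^\bullet_\Lie(\h;\h)$ formed by the classes of $j$-linear
maps of degree $2-j$.

If two structures agree in arities $<j$, then $\ell_j-\ell'_j$ is a cocycle, with a class in $\Hc_j$.
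If this class vanishes, an $L_\infty$-isomorphism with components only in arities $1$ and $j-1$ makes
them agree in arity $j$ also. An infinite composition of such isomorphisms, with $j$ increasing,
stabilizes in each arity.

A $j$-linear map of degree $2-j$ has two components,
$\Lambda^2\g\otimes S^{j-2}W\to\g$ and $\g\otimes S^{j-1}W\to W$.
The cochains with values in the abelian ideal $W[-1]$ form a subcomplex. On it, and on the quotient by it,
the differential is that of $\g$-cochains. This gives an exact sequence
\[
\Ext^1_\g(S^{j-1}W,W)\lra\Hc_j\lra\Ext^2_\g(S^{j-2}W,\g).
\]
By Lemma \ref{lem:ext}, $\Hc_j=0$ for $j\geq4$, and $\Hc_3$ embeds in $\CC\epsilon$. So a minimal structure
is determined up to isomorphism by $[\ell_3]\in\CC\epsilon$. The value $0$ gives $\h$. Rescaling $W$ permutes
the nonzero values transitively. As $D$ is not formal, part (a) follows.

For (b), apply the tree formula for homotopy transfer \cite[\S 10.3]{LV} with the homotopy $s$.
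Recall that $[D^1,D^1]=0$, and that the homotopy kills $D^0$ and takes values in $D^0$. So in a nonzero
term, each vertex other than the root has one input which is a leaf from $W$ and one input from $D^0$.
The branches at the root are therefore $w$ or $T^i_wx$, which gives \eqref{eq:model}. For the same reason,
the higher components of the $L_\infty$-quasi-isomorphism to $D$ are multiples of $T_w^kx$.

For this model $[\ell_3]$ is a nonzero multiple of $\epsilon$. So for $w\in E_2=W^{\g_{-1}}$, the class of
$\ell_3(w,-,-)$ in $H^2_\Lie(\g_{-1};\g)$ is a nonzero multiple of the image of $w$ under the connecting maps
\[
H^0_\Lie(\g_{-1};W)\lra H^1_\Lie(\g_{-1};I_0/\g)\lra H^2_\Lie(\g_{-1};\g).
\]
The first is injective because $I_1^{\g_{-1}}=E_1$ has weight $0$ and so maps to zero in $W$. The second is
injective because $H^1_\Lie(\g_{-1};I_0)=0$, by the Poincar\'e lemma. \qed

\section{Proof of Theorem \ref{thm:GF}}

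\paragraph{Reduction to a finite complex.}
Let $\Ac$ be the cochain algebra of the model \eqref{eq:model}. For $x\in\g_0$ we have $T_wx=0$ and
$[x,D']\subset D'$. So the operations $\ell_j$, $j\geq3$, and the higher components of the map to $D$,
vanish when one argument is in $\g_0$. Consequently the pullback from the cochains of $D$ to $\Ac$
commutes with the contractions by $\g_0$ and with its action. It is a quasi-isomorphism on relative
cochains as well as on absolute ones. To see this, filter the relative chains by the number of factors, and use that
$\h/\g_0\to D/\g_0$ is a quasi-isomorphism of semisimple $\g_0$-modules.

Thus $H^\bullet_\Lie(D,\g_0)$ is the cohomology of
\[
C=\bigoplus_kC_k,\qquad C_k=\Hom_{\g_0}(\Lambda\g_{-1}\otimes\Lambda\g_1\otimes S^kW,\ \CC).
\]
A nonzero cochain on $\Lambda^a\g_{-1}\otimes\Lambda^b\g_1\otimes W_{d_1}\cdots W_{d_k}$ has degree $a+b$, and
\begin{equation}\label{eq:balance}
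n\geq a=b+d_1+\dots+d_k\geq b+2k.
\end{equation}
So $k\leq n/2$ and $C$ is finite-dimensional. The differential does not decrease $k$. Its part preserving
$k$ makes $C_k$ the standard complex for $H^\bullet_\Lie(\g,\g_0;(S^kW)^*)$, where $*$ denotes the graded dual.

The group $O(n)/SO(n)$ splits $C$ as $C^+\oplus C^-$. The element $-1\in O(n)$ acts in weight $d$ by $(-1)^d$,
so $C^-=0$ for odd $n$.

\paragraph{Degrees below $n$.}

\begin{lem}\label{lem:stable}
There are $O(n)$-equivariant maps
\[
H^{i-2k}_\Lie(\g,\g_0)\otimes S^k(\g^*)^\g\lra H^i(C_k),
\]
bijective for $i<n$ and injective for $i=n$.
\end{lem}

\begin{proof}
We may assume $k\geq1$. The $k$th symmetric power of the resolution $\g\to I_0\to I_1$ of $W$ is an exact
sequence
\[
0\to S^k\g\to X_{2k-1}\to\dots\to X_0\to S^kW\to0,
\]
where each $X_j$ is a sum of modules $S^u\g\otimes\Lambda^vI_0\otimes S^{v'}I_1$ with $v+v'\geq1$.
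The duals $I_0^*$ and $I_1^*$ are free over $U\g_{-1}=S(\g_{-1})$, and the tensor product of a free module
with any module is free. So $X_j^*$ is projective over $S(\g_{-1})$, and the Koszul complex gives
$H^a_\Lie(\g_{-1};X_j^*)=0$ for $a<n$.

Since $[\g_{-1},\g_1]\subset\g_0$, the relative cochains of $(\g,\g_0)$ form a double complex in $(a,b)$,
one of whose differentials is that of $\g_{-1}$. Hence $H^i_\Lie(\g,\g_0;X_j^*)=0$ for $i<n$. So the composite
of the $2k$ connecting maps, $H^{i-2k}_\Lie(\g,\g_0;S^k\g^*)\to H^i(C_k)$, is bijective for $i<n$ and
injective for $i=n$. Nontrivial simple summands of $S^k\g^*$ contribute nothing, because the Casimir element
is invertible on them.
\end{proof}

For $k\leq n/2$, the space $S^k(\g^*)^\g$ has a basis of monomials in the traces of even powers, as the Pfaffian
has degree $n/2+1$. These monomials are $O(n)$-invariant. Further,
$C_0=\bigoplus_a(\Lambda^aV\otimes\Lambda^aV)^{SO(n)}$, so $C_0^-$ lies in degree $n$ and is one-dimensional for
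even $n$. Therefore
\begin{equation}\label{eq:low}
H^i(C_k^-)=0\quad\text{for } i<n.
\end{equation}

\paragraph{The part $C^+$.}
Let $\xi_i,\eta_i$ be the odd coordinates on $\g_{-1},\g_1$. Put $\omega=\sum\xi_i\eta_i$. Let $\Omega$ be the
skew matrix with entries $\Omega_{ij}=\sum w_{ijkl}\xi_k\xi_l$, a linear function of the Weyl tensor
$w\in W_2$, and put $\tau_i=\tr\Omega^{2i}$. The next argument is the index count of Gelfand--Fuks
\cite{Fu} and Gilkey \cite{Gi}.

\begin{lem}\label{lem:plus}
The monomials $\omega^j\tau_{i_1}\cdots\tau_{i_r}$ with $j+4(i_1+\dots+i_r)\leq n$ form a basis of $C^+$,
and the other monomials vanish. In particular, the differential of $C^+$ is zero.
\end{lem}

\begin{proof}
By Weyl's theorem on $O(n)$-invariants, $C^+$ is spanned by complete contractions of indices. Since
$W_d\subset S^2V\otimes S^dV$, a nonzero contraction joins at most two of the $\xi$'s to each factor from $W$.
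It never joins two $\xi$'s to each other. So $a\leq b+2k$. By \eqref{eq:balance} equality holds and all
$d_i=2$. Thus every $\eta$ is joined to a $\xi$, and every Weyl tensor to two $\xi$'s. By the symmetries of a
Weyl tensor, the latter contraction is a multiple of $\Omega$. Traces of odd powers of $\Omega$ vanish.
So the monomials span $C^+$, which therefore lies in even degrees.

The products of the $\tau_i$ lying in $C_k$ span the degree $2k$ part of $C_k^+$. For $2k\leq n$ their number is
$\dim S^k(\g^*)^\g$, so they are independent by Lemma \ref{lem:stable} with $i=2k$. Finally,
$\omega^j=\pm j!\sum_{|J|=j}\xi_J\eta_J$. So multiplication by $\omega^j$ on forms of degree $2k$ in $\xi$ is
injective for $j+2k\leq n$, and zero otherwise.
\end{proof}

\paragraph{The part $C^-$.}
Here $n=2m$. Let $W'\subset W$ be the submodule generated by $W_2$. Write $r^2=\sum z_i^2$, and let
$\iota(z)=z/r^2$ be the inversion. It induces an automorphism of $\g$ which exchanges $\g_{\pm1}$,
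preserves $\g_0$ and commutes with $O(n)$.

\begin{lem}\label{lem:gen}
$W'_d=W_d$ for $d\leq n-2$.
\end{lem}

\begin{proof}
We may assume $m\geq3$. It suffices to show that $W/\g_1W$ has no irreducible $\g_0$-summand $E$ of weight
$d$ with $3\leq d\leq n-2$. Such an $E$ occurs in $S^2V\otimes S^dV$, so its highest weight over $\so(n)$ is
$(\lambda_1,\lambda_2,0,\dots,0)$. The projection to $E$ gives a nonzero map $W\to I(E)$. So $I(E)$ has the
central character of $\g$. By Harish-Chandra's theorem, the sequences
\[
(m-d,\ \lambda_1+m-1,\ \lambda_2+m-2,\ m-3,\dots,0),\qquad (m+1,\ m,\ m-2,\ m-3,\dots,0)
\]
agree up to order and signs. In our range this forces $d=n-2$ and $\lambda_1=\lambda_2=2$.

To exclude this case, put $h_w(z)_{ij}=\sum w_{ikjl}z_kz_l$ for a Weyl tensor $w$. The type $[2,2]$ occurs in
$[2]\otimes[l]$ only for $l=2$, and then once. So the $[2,2]$-component of $I_1$ in weight $n-2$ consists
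of the fields $r^{n-4}h_w$. The matrix $h_w(z)$ is symmetric and kills $z$, so it commutes with the Jacobian
matrix of $\iota$. Its entries are harmonic quadratic forms. Hence
\[
\iota^*(r^uh_w)=r^{-u-4}h_w,\qquad \sum_i\partial_i^2(r^uh_w)=u(u+n+2)\,r^{u-2}h_w.
\]
The operators $K_i=\iota^*\partial_i\iota^*$ give the action of a basis of $\g_1$, and we find
\[
\sum_iK_i^2(r^{n-6}h_w)=-4(n-2)\,r^{n-4}h_w.
\]
So the component in question lies in $\g_1I_1$ and maps to zero in $W/\g_1W$.
\end{proof}

\begin{lem}\label{lem:minus}
The cohomology of $C^-$ lies in degree $n$ and has dimension $a_n$.
\end{lem}

\begin{proof}
We show that each $C_k^-$ has cohomology in degree $n$ only. For $k=0$ this was noted above. The complex $C_1$
is acyclic, since the Casimir element is invertible on $W$.

Let $k\geq2$. By \eqref{eq:balance}, only the $W_d$ with $d\leq n-2$ enter $C_k$. By Lemma \ref{lem:gen},
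$C_k$ is thus the complex of $(\g,\g_0)$ with coefficients in $X^*$, where $X=S^kW'$. By \eqref{eq:socle}, $W'$
is simple for $n>4$ and is a sum of two simple modules for $n=4$. A simple module with weights bounded below
is determined by its lowest component. So the $O(n)$-isomorphism $W_2\simeq W_2^*$ extends uniquely, hence
$O(n)$-equivariantly, to an isomorphism of $W'$ with the twist of $(W')^*$ by $\iota$. It follows that
\[
H^i_\Lie(\g,\g_0;X^*)\simeq H^i_\Lie(\g,\g_0;X).
\]
The exterior product pairs the two finite-dimensional complexes here perfectly into the line
$\Lambda^{2n}(\g/\g_0)^*$, on which $O(n)$ acts trivially. The pairing is compatible with the differentials,
because $C_0$ vanishes in degree $2n-1$. Hence
\[
H^i(C_k^-)\simeq H^{2n-i}(C_k^-)^*.
\]
By \eqref{eq:low}, only $i=n$ remains.

The dimension of $H^n(C^-)$ is now the Euler characteristic of $C^-$. Using
$\det\otimes\Lambda^aV\simeq\Lambda^{n-a}V$, we write it as
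\[
\sum_{a,b}(-1)^{(n-a)+b}\dim\bigl(\Lambda^{n-a}V\otimes\Lambda^bV\otimes S(W)_{a-b}\bigr)^{O(n)}.
\]
The three indices $n-a$, $b$, $a-b$ add up to $n$. By averaging characters, the sum is the coefficient of
$t^n$ in \eqref{eq:an}.
\end{proof}

\paragraph{The Chern--Weil homomorphism.}
Let $\theta\in\Ac^1\otimes\g$ be the tautological cochain. Its $\g_0$-component $\theta_0$ is a connection,
and its curvature defines the Chern--Weil map $\chi:B\to C$. Since the $\g_0$-valued bracket of $\g_{-1}$ with
$\g_1$ has a nonzero central part, $\chi(c)$ is a nonzero multiple of $\omega$.

Let $\Theta$ be the curvature of $\theta$. Transgression along the segment from $\theta_0$ to $\theta$ shows that
$\chi(p_i)$ and $\frac12\tr\Theta^{2i}$ are cohomologous in $C^+$, hence equal. The components of $\Theta$ are, up to
sign, the $\g$-valued parts of $\ell_3,\ell_4,\dots$. So $\tr\Theta^{2i}$ is an element of degree $4i$ in
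$\bigoplus_{k\geq2i}C_k$. By \eqref{eq:balance}, it involves only the component
$\Lambda^2\g_{-1}\otimes W_2\to\g_0$ of $\ell_3$. This component is $\alpha\Omega$ by $O(n)$-invariance, and
$\alpha\neq0$ for $n\geq4$ by Theorem \ref{thm:type}(b). (For $n=3$ we have $\Omega=0$.) Thus $\chi(p_i)$ is
$\tau_i$ times a nonzero constant.

By Lemma \ref{lem:plus}, $\chi$ identifies $C^+$ with the quotient of $\CC[c,p_i]$ by \eqref{eq:trunc}. For odd
$n$ this says that $C=\overline B$.

Let $n=2m$, and write $e$ for the cocycle $\chi(e)\in C^-$. The top degree part of $C^+$ is $\CC\omega^n$, in degree
$2n$. So $e^2$ can be computed in the quotient $C_0$ of $C$. There all the power sums $p_i$ vanish, which gives
$(1+c^2)\prod(1+\nu_j^2)=1$. Therefore $e^2=(-1)^m\chi(c)^n\neq0$.

Let $P$ be the kernel of multiplication by $e$ on the degree $n$ part of $C^-$. It is a complement to $\CC e$.
It contains the coboundaries, since $C^+$ has zero differential. Choose a decomposition
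\[
P=\{\text{coboundaries}\}\oplus P'\oplus P'',
\]
where the first two summands make up the cocycles in $P$. By Lemma \ref{lem:minus}, $\dim P'=a_n-1$, and
$J=P''\oplus(C^-)^{>n}$ is an acyclic subcomplex. It is stable under $C^+$ and killed by $e$, so it is a
$B$-submodule. In $C/J$, the subspace $(C^+\oplus\CC e)\oplus P'$ is a $B$-submodule with zero differential,
and its inclusion is a quasi-isomorphism. It is isomorphic to $\overline B\oplus\CC^{\,a_n-1}[-n]$.

This proves part (a). It also shows, for every $n$, that $C$ is quasi-isomorphic to its cohomology as a
dg-module over $B$.

For part (b), note that $\Ac^{\g_0}\subset\Ac$ is a quasi-isomorphism, since $\g_0$ acts semisimply on chains
and trivially on their homology. Now apply Chevalley's theorem \cite[Ch.~IX]{GHV}. For an operation of a reductive
Lie algebra admitting a connection, it identifies the cohomology of the invariant subalgebra with that
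of the Koszul complex of the basic subalgebra, taken with respect to the Chern--Weil images of the generating
invariants. In our case this complex is $C\otimes\Lambda(h_0,\dots,h_m)$. Forming the Koszul complex preserves
quasi-isomorphisms of $B$-modules, so $C$ can be replaced by its cohomology. \qed

\paragraph{Proof of Corollary \ref{cor}.}
(a) Finite-dimensionality is clear. The map $B\to H^\bullet(C)$ is bijective in degrees $<n$ and injective in
degree $n$. So the cone of $\chi$ has no cohomology below degree $n$, and neither has its Koszul complex. It
remains to note that the Koszul complex of $B$ has cohomology $\CC$.

(b) The weight $0$ cochains relative to $\so(n)$ form the complex $C\otimes\Lambda(h_0)$. Since $H^\bullet(C)$ lies
in even degrees, the space in question is the cokernel of $c:H^{n-1}(C)\to H^{n+1}(C)$ for odd $n$, and the
kernel of $c:H^n(C)\to H^{n+2}(C)$ for even $n$. By \eqref{eq:trunc} the cokernel is zero. The kernel is the sum
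of $H^n(C^-)$ and the span of the monomials of degree $n$ in the $p_i$. \qed

\end{document}
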